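\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Syn}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\bal}{bal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Escape times of PCA models:\\ a short proof for the multiplicative problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit circular-arc (UCA) model with arcs of length $\ell+1$ is \emph{$k$-multiplicative} when giving its arcs the length $i\ell+1$ produces a model of the $i$-th power of its digraph, for each $0\le i\le k$. Soulignac and Terlisky proved that linear time suffices either to turn a proper circular-arc (PCA) model into an equivalent $k$-multiplicative model, or to find a negative certificate that can be authenticated in linear time. Their proof rests on plane drawings of an unrolled constraint graph. In this article we give a short and self-contained proof that needs no drawing. The periodic orbits of the farthest-neighbor map split the arcs into blocks, and a greedy walk either stays inside the blocks forever or escapes from them. In the first case the walk yields the certificate. In the second case, the blocks, the escape times, and one topological ordering give a formula for the model. We also derive the characterizations of Soulignac and Terlisky from this construction.
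\end{abstract}

\section{Introduction}

Not every proper circular-arc (PCA) model can be redrawn with arcs of a common length. Soulignac and Terlisky~\cite{ST} studied a stronger requirement, in which multiplying the common length by $i$ must give a model of the $i$-th power. They showed how to meet this requirement, or refute it, in linear time. The purpose of this article is to prove their theorem by a short combinatorial argument. We use their terminology, except that we number the arcs with all the integers.

\subsection{Statement of the problem}

A \emph{PCA model} $\M$ consists of a circle and $n$ open arcs, none contained in another, with pairwise different extremes. We place the point $0$ of the circle at the beginning point of some arc. Two models are \emph{equivalent} when a bijection between their arcs preserves the clockwise order of the extremes.

Unroll the circle onto the real line. The arcs become intervals $(s_v,t_v)$, $v\in\Z$, where $s_0=0$, both $s_v$ and $t_v$ increase with $v$, and $v$ and $v+n$ stand for the same arc. The \emph{map} of $\M$ is
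\[
 F(v)=\max\{u\in\Z \mid s_u<t_v\}.
\]
It is nondecreasing, $F(v+n)=F(v)+n$, and $v\le F(v)<v+n$. Two models are equivalent exactly when they have the same map.

The arcs cover the circle if and only if $F(v)>v$ for every $v$. In that case the \emph{wraparound value} $\omega$ is the least $i$ such that $F^i(v)\ge v+n$ for some $v$. Otherwise $\omega=n$. In both cases $\omega\le n$, and $F^i(v)<v+n$ for all $v$ and all $i<\omega$. For $0\le i<\omega$, the \emph{power} $\M^i$ is obtained by letting each arc $v$ end just after $s_{F^i(v)}$. Up to equivalence, it is the PCA model with map $F^i$.

A \emph{$(c,\ell+1)$-CA model} $\U$ is a PCA model with integer extremes, a circle of integer length $c$, and arcs of length $\ell+1$. Its \emph{multiple} $i\times\U$ has the same beginning points and arcs of length $i\ell+1$. The model $\U$ is \emph{$k$-multiplicative} if $i\times\U$ is a PCA model equivalent to $\U^i$ for every $0\le i\le k$.\footnote{In~\cite{ST} the ending points are reduced modulo $c$, so $i\ell+1>c$ is formally allowed. This does not change the problem. For the least such $i$, the arcs of $i\times\U$ are shorter than those of $\U$, which forces $F^2=F$. Then $r=0$ in Lemma~\ref{lem:blocks}, no nose cycle is flat, and Theorem~\ref{thm:main} answers yes under our convention too.} In such a model, distances up to $k$ can be read from the beginning points. The problem \textsc{$k$-Mult} asks whether a given PCA model is equivalent to a $k$-multiplicative one. The case $k=0$ is trivial by convention, so we assume $0<k<\omega$ throughout.

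\begin{theorem}[{\cite[Theorem~11]{ST}}]\label{thm:algorithm}
Given a PCA model $\M$ and $0<k<\omega$, it takes $O(n)$ time to compute either a $k$-multiplicative model equivalent to $\M$, or a certificate that none exists. The certificate can be authenticated in $O(n)$ time.
\end{theorem}

As usual, the extremes of $\M$ are given in circular order, and an operation on integers of $O(\log n)$ bits takes constant time.

\subsection{Brief history of the problem}

For $k=1$ the problem asks for an equivalent unit circular-arc (UCA) model. Tucker~\cite{Tucker} characterized the positive instances by comparing two ratios. Lin and Szwarcfiter~\cite{LS} built the UCA model in linear time, Kaplan and Nussbaum~\cite{KN} found a negative certificate in linear time, and Soulignac~\cite{S1,S2} did both with one algorithm. He relied on the synthetic graph of Pirlot~\cite{Pirlot}, which encodes a system of difference constraints, and on its drawing by Mitas~\cite{Mitas}. Soulignac and Terlisky~\cite{STmin} then replaced the comparison of ratios by a condition on crossing cycles.

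To our knowledge, the only earlier proof for $k>1$ is the one in~\cite{ST}. It first reduces the constraints to a synthetic graph and proves, by induction on $k$, that the drawing of this graph is plane. Curves in the drawing of a large unrolling are then compared to prove three facts: cycles of opposite directions meet in positive instances, greedy cycles have extreme ratios, and certain longest paths split into two greedy parts. The model is computed from those paths.

\subsection{Our contributions}

Sections \ref{sec:preliminaries}--\ref{sec:algorithm} prove Theorem~\ref{thm:algorithm} from the definitions, without planarity and without any of the three facts above. The new idea is to measure each constraint against a rotation $\varphi$ extracted from $F$. This rotation already satisfies the constraints weakly, so only those that it satisfies with equality need further attention. Two exchange rules show that the longest walks along these constraints are greedy. Their lengths, which we call escape times, are either infinite somewhere or supply the correction that $\varphi$ needs.

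Several ingredients have earlier sources. The constraints and the names of the edges come from~\cite{ST}. Lemma~\ref{lem:nose} is a lighter version of the removal of implied constraints in that article, and we compute the noses as it does. Solving the system on an acyclic subgraph, selected by a coarser weighting, is an idea of~\cite{S1,S2}. Lemma~\ref{lem:blocks} is a discrete form of Poincar\'e's semiconjugacy of a circle map to a rotation. Its statement about periodic points appears in the work of Adamaszek, Adams, and Motta~\cite[Section~2.1]{AAM}.

Section~\ref{sec:crossing} is not needed for Theorem~\ref{thm:algorithm}. There we deduce the characterizations by crossing cycles, greedy cycles, twisting bounds, and ratios given in~\cite{ST}.

\section{Preliminaries}\label{sec:preliminaries}

Our digraphs have vertex set $\Z$ and are invariant under $v\mapsto v+n$. Loops and parallel edges are allowed. Each edge $e$ has an integer \emph{balance} $\bal(e)$, and the balance of a walk is the sum over its edges. Two walks are \emph{equivalent} if they have the same first vertex, the same last vertex, and the same balance.

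A \emph{circuit} with \emph{winding} $w$ is a nonempty walk from some $v$ to $v+wn$. We regard it as a closed walk modulo $n$, so it may be started at any of its vertices. It is a \emph{cycle} if it is a cycle modulo $n$.

For $x\colon\Z\to\Z$ and $\ell\in\Z$, the \emph{$(x,\ell)$-slack} of a walk from $u$ to $v$ with balance $b$ is
\[
 x(v)-x(u)-b\ell .
\]
The slack of a walk is the sum of the slacks of its edges, and equivalent walks have the same slack. If $x(v+n)=x(v)+c$ for all $v$, then a circuit with balance $b$ and winding $w$ has slack $wc-b\ell$.

\section{The constraint graph of a model}\label{sec:graph}

Fix $\M$ and $k$. The \emph{constraint graph} $\G$ has, for each $v\in\Z$,
\begin{itemize}
 \item an \emph{attract} $F(v)\to v$ with balance $-1$, and
 \item a \emph{$j$-repel} $v\to F^j(v)+1$ with balance $j$, for each $0\le j\le k$.
\end{itemize}
The $0$-repels $v\to v+1$ are called \emph{steps}. Note that every repel goes to a larger vertex. A \emph{solution} consists of $x\colon\Z\to\Z$ and integers $c,\ell$ such that $x(v+n)=x(v)+c$ for all $v$, attracts have nonnegative $(x,\ell)$-slack, and repels have positive $(x,\ell)$-slack. The steps force $x$ to be increasing, so $c>0$.

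\begin{lemma}\label{lem:solution}
$\M$ is equivalent to a $k$-multiplicative model if and only if $\G$ has a solution. A solution with $x(0)=0$ gives such a model with arcs $(2x(v),\,2x(v)+2\ell+1)$ on a circle of length $2c$.
\end{lemma}

\begin{proof}
If $x(v)$ are the unrolled beginning points of a $k$-multiplicative $(c,\ell+1)$-CA model with map $F$, then $x(F^j(v))<x(v)+j\ell+1<x(F^j(v)+1)$ for $0\le j\le k$. Thus $x$ is a solution. Conversely, a solution satisfies $x(F^j(v))\le x(v)+j\ell$ by $j$ attracts, and therefore
\[
 2x(F^j(v))<2x(v)+2j\ell+1<2x(F^j(v)+1)\le 2x(v)+2c .
\]
So the $j$-th multiple of the stated model is a PCA model with map $F^j$.
\end{proof}

Call $v$ \emph{maximal} if $F(v)<F(v+1)$. Let $\nu(v)$ be the least $j$ such that $j=k$ or $F^j(v)$ is not maximal. The \emph{nose} of $v$ is the $\nu(v)$-repel from $v$, and its head is $N(v)=F^{\nu(v)}(v)+1$. Attracts, steps, and noses are the \emph{basic} edges. There are at most $3n$ of them modulo $n$. Our first exchange rule says that they suffice.

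\begin{lemma}\label{lem:nose}
Every repel from $v$ is equivalent to a walk of basic edges that begins with the nose of $v$.
\end{lemma}

\begin{proof}
Consider the $j$-repel from $v$. We use induction on the difference between its head and its tail.

Suppose $j\le\nu(v)$. If $u$ is maximal, then $F(u)+1\le F(u+1)$, so zero or more steps followed by an attract lead from $F(u)+1$ to $u+1$, with balance $-1$. Take the nose of $v$, and then take these walks for $u=F^{i}(v)$ with $i=\nu(v)-1,\dots,j$. We arrive at $F^j(v)+1$ with balance $j$.

Suppose $j>\nu(v)$. Then $u=F^{\nu(v)}(v)$ is not maximal, so $F(u)=F(u+1)$ and $F^j(v)=F^{j-\nu(v)}(N(v))$. The repel is thus equivalent to the nose of $v$ followed by the $(j-\nu(v))$-repel from $N(v)$. Induction applies to the latter because $N(v)>v$.
\end{proof}

The second exchange rule eliminates attracts.

\begin{lemma}\label{lem:straight}
If every suffix of a nonempty walk has nonnegative balance, then the walk is equivalent to a nonempty walk of repels.
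\end{lemma}

\begin{proof}
Let $F(v)\to v$ be the last attract of the walk. By hypothesis, it is followed by zero or more steps to some $u\ge v$, and then by a $j$-repel with $j\ge1$. Replace this portion by the steps from $F(v)$ to $F(u)$ followed by the $(j-1)$-repel from $F(u)$. Both portions end at $F^j(u)+1$ and have balance $j-1$. The new walk satisfies the hypothesis and has fewer attracts, so we may repeat.
\end{proof}

\begin{corollary}\label{cor:winding}
Every circuit with nonnegative balance has positive winding.
\end{corollary}

\begin{proof}
Restart the circuit at the end of a prefix of maximum balance. Now all suffixes have nonnegative balance. By Lemma~\ref{lem:straight}, the last vertex is larger than the first.
\end{proof}

\section{A certifying algorithm for the multiplicative problem}\label{sec:algorithm}

Say that $v$ is \emph{periodic} if $F^i(v)\equiv v \pmod n$ for some $i\ge1$. List the periodic vertices as $\dots<p_{-1}<p_0<p_1<\cdots$, and let $m$ be their number modulo $n$. Thus $p_{t+m}=p_t+n$.

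\begin{lemma}\label{lem:blocks}
There are an integer $r\ge0$ and a nondecreasing function $\varphi\colon\Z\to\Z$ such that
\[
 \varphi(p_t)=t,\qquad \varphi(v+n)=\varphi(v)+m,\qquad \varphi(F(v))=\varphi(v)+r .
\]
\end{lemma}

\begin{proof}
The map $F$ permutes the periodic residues and commutes with $v\mapsto v+n$. Hence it restricts to an increasing bijection of the periodic vertices, that is, $F(p_t)=p_{t+r}$ for a constant $r\ge 0$. Since $F^n(v)$ is always periodic, we can define $\varphi$ by $F^n(v)=p_{\varphi(v)+nr}$. The stated properties follow from this equation.
\end{proof}

The \emph{blocks} are the intervals $\varphi^{-1}(t)$, each of which has one periodic vertex. Every attract has $(\varphi,r)$-slack $0$. A repel with head $u+1$ has $(\varphi,r)$-slack $\varphi(u+1)-\varphi(u)\in\{0,1\}$. Call a walk \emph{flat} if its $(\varphi,r)$-slack is $0$. Then a walk is flat if and only if all its edges are flat, and every walk equivalent to a flat walk is flat. A circuit with balance $b$ and winding $w$ is flat if and only if $wm=br$.

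The \emph{escape time} $T(v)\in\{0,1,\dots,\infty\}$ is the supremum of the balances of the flat walks from $v$, the empty walk included. By definition, $T(v+n)=T(v)$ and
\begin{equation}\label{eq:T}
 T(u)\ge\bal(e)+T(v)\qquad\text{for every flat edge $e$ from $u$ to $v$.}
\end{equation}
The exchange rules show that $T$ is found by following noses.

\begin{lemma}\label{lem:escape}
If the nose of $v$ is flat, then $T(v)=\nu(v)+T(N(v))$. Otherwise $T(v)=0$.
\end{lemma}

\begin{proof}
Take a flat walk from $v$ with balance $b>0$, and keep only a prefix of maximum balance. All suffixes of this prefix have nonnegative balance. By Lemmas \ref{lem:straight}~and~\ref{lem:nose}, it is equivalent to a walk that begins with the nose of $v$. That walk is flat, so the nose is flat and $b\le\nu(v)+T(N(v))$. The lemma follows from this and~\eqref{eq:T}.
\end{proof}

A \emph{nose cycle} is a cycle made only of noses, and an \emph{attract cycle} is one made only of attracts.

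\begin{theorem}\label{thm:main}
The following statements are equivalent for a PCA model $\M$ and $0<k<\omega$.
\begin{enumerate}
 \item $\M$ is equivalent to a $k$-multiplicative model.
 \item $qw>ab$ for every nose cycle with balance $b$ and winding $w$, and every attract cycle with $q$ edges and winding $-a$.
 \item No nose cycle is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Take a solution, by Lemma~\ref{lem:solution}. The slacks of the two cycles give $wc>b\ell$ and $q\ell\ge ac$. Since $q>0$ and $b\ge0$, we get $qwc>qb\ell\ge abc$.

$2\Rightarrow3$. The attract cycle through $p_0$ is flat, so $am=qr$. A flat nose cycle would have $wm=br$, and hence $qw=ab$.

$3\Rightarrow1$. If we follow noses from any vertex, then one of the first $n$ is not flat, as otherwise they would contain a flat nose cycle. Thus $T\le k(n-1)$ by Lemma~\ref{lem:escape}. Put
\[
 K=kn+1,\qquad h=K\varphi-T,\qquad \ell_0=Kr+1 .
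\]
An edge $e$ from $u$ to $v$ with $(\varphi,r)$-slack $\sigma$ has $(h,\ell_0)$-slack
\[
 K\sigma+T(u)-T(v)-\bal(e).
\]
This is nonnegative when $\sigma=0$, by~\eqref{eq:T}, and it is at least $K-k(n-1)-k=1$ when $\sigma=1$. Call $e$ \emph{tight} if it is basic and this slack is $0$. Tight edges are flat, and summing the displayed slack shows that a cycle of tight edges has balance $0$. Being flat, such a cycle also has winding $0$, which contradicts Corollary~\ref{cor:winding}.

So the tight edges form an acyclic digraph modulo $n$. Let $\pi(v)\in\{0,\dots,n-1\}$ be the position of the residue of $v$ in a topological ordering of this digraph, and define
\begin{equation}\label{eq:model}
 x(v)=n\bigl(K\varphi(v)-T(v)\bigr)+\pi(v),\qquad \ell=n(Kr+1),\qquad c=nKm .
\end{equation}
Then $x(v+n)=x(v)+c$. The $(x,\ell)$-slack of a basic edge $u\to v$ is $n$ times its $(h,\ell_0)$-slack plus $\pi(v)-\pi(u)$, which is positive whether the edge is tight or not. By Lemma~\ref{lem:nose}, every edge of $\G$ has positive slack. After subtracting $x(0)$ from $x$, Lemma~\ref{lem:solution} gives the model.
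\end{proof}

It remains to observe that each object in this proof is computed by a traversal.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We store each function at $0,\dots,n-1$. Each of the following stages takes $O(n)$ time.
\begin{enumerate}
 \item Read $F$ from the order of the extremes. Find the cycles of $F$ modulo $n$, which give the $p_t$, $m$, and $r$. Extend $\varphi$ to the trees hanging from these cycles by $\varphi(v)=\varphi(F(v))-r$.
 \item Compute $\nu$ and $N$. As $F$ is injective on the maximal vertices, the pairs $(v,F(v))$ with $v$ maximal form disjoint paths and cycles modulo $n$. On a cycle $\nu=k$, and on a path $\nu(v)$ is the minimum of $k$ and the distance from $v$ to the end. The number $N(v)-v-1$ is a sum of $\nu(v)$ consecutive values $F(u)-u$ along the path or cycle. Prefix sums give it in constant time, with one division to count the complete turns of a cycle.
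 \item Search for a cycle among the at most $n$ flat noses. If there is one, output it together with the attract cycle through $p_0$, and stop.
 \item Otherwise the flat noses form a forest modulo $n$. Compute $T$ from its roots by Lemma~\ref{lem:escape}, sort the at most $3n$ tight edges topologically, and output the model given by~\eqref{eq:model} and Lemma~\ref{lem:solution}.
\end{enumerate}
To authenticate the certificate of stage~3, compute $F$, $\nu$, and $N$, traverse the two cycles, and check that $qw\le ab$. This is conclusive by the implication $1\Rightarrow2$ of Theorem~\ref{thm:main}. All the numbers involved are polynomial in $n$.
\end{proof}

For an example, patterned on the last figure of~\cite{ST}, let $n=9$ and let $F$ take the values $1,3,3,5,5,6,8,8,10$ at $0,\dots,8$. The periodic residues are $1,3,5,6,8$, and the corresponding blocks are $\{1,2\}$, $\{3,4\}$, $\{5\}$, $\{6,7\}$, $\{8,9\}$. The attract cycle demands $c\le5\ell$. For $k=2$, the nose cycle $2,4,7,9,11$ is flat and demands $c>5\ell$, so the answer is no. For $k=1$, the nose of $4$ ends at $6$ and is not flat. The escape times of $1,\dots,9$ are then $1,1,0,0,4,3,3,2,2$, and the answer is yes.

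\section{Crossing cycles of the synthetic graph}\label{sec:crossing}

The characterizations in~\cite{ST} concern a subgraph of $\G$. As there, we consider models that are not interval models: in this section the arcs cover the circle, so $r\ge1$. In particular, the balance and the winding of a flat circuit have the same sign. We begin by translating the definitions into our notation.

A \emph{leaf} is a vertex outside the image of $F$. A \emph{hollow} is an attract $F(v)\to v$ with $F(v-1)<F(v)$, so exactly one hollow leaves each vertex that is not a leaf. The nose of $v$ is \emph{long} if $\nu(v)=k$ or $v$ is a leaf. The \emph{synthetic graph} $\Syn$ consists of the hollows and the long noses. A walk of $\Syn$ is \emph{greedy nose} (resp.\ \emph{greedy hollow}) if it takes a long nose (resp.\ a hollow) whenever one is available. The parameter $\mathrm{ext}$ of~\cite{ST} is the winding with its sign reversed.

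Let $R_i=F^i(-1)$. For $i\ge0$, \emph{row} $i$ is the interval $(R_i,R_{i+1}]$. A walk of $\Syn$ is \emph{forward} if its vertices are nonnegative and none of its noses starts at an $R_i$. Its \emph{jump} is its last row minus its first row. A positive integer $\gamma$ is a \emph{twisting bound} if every forward walk has jump less than $\gamma$. It is a \emph{cycle twisting bound} if, for one of the two signs, no forward walk consists of $\gamma$ turns of a cycle whose winding has that sign.

Write $p(v)=p_{\varphi(v)}$, so that $F(p(v))=p(F(v))$. Call $v$ \emph{left} if $v\le p(v)$ and \emph{right} otherwise. An edge that is not flat ends at the least vertex of a block, which is left.

\begin{lemma}\label{lem:sides}
No flat edge goes from a right vertex to a left vertex. A flat circuit has either negative winding and only left vertices, or positive winding and only right vertices.
\end{lemma}

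\begin{proof}
If $v$ is left, then so is $F(v)$. If $v$ is right, then $F^j(v)+1>p(F^j(v))$. This proves the first claim, so all the vertices of a flat circuit lie on one side.

Let $d(v)$ be the least $i\ge0$ with $F^i(v)$ periodic. By monotonicity, $d(u)\le d(v)$ whenever $u$ lies between $v$ and $p(v)$. Consider a flat edge $u\to v$ with balance $j$ and both ends on one side. If it is an attract, then $d(v)\le d(u)+1$, with equality on the right side. If it is a repel on the left side, then $F^j(u)<v\le p(v)$, so $d(v)\le d(F^j(u))=d(u)-j$. If it is a repel on the right side, then $p(v)\le F^j(u)<v$, so $d(v)\ge d(F^j(u))\ge d(u)-j$. Summing, flat circuits have balance at most $0$ on the left side and at least $0$ on the right side. Balance $0$ is excluded by Corollary~\ref{cor:winding}.
\end{proof}

\begin{lemma}\label{lem:greedy}
(a) Every greedy hollow cycle is flat, and at least one has negative winding. (b) If $e$ is an edge from $u$ to $v$ in a greedy nose walk, then $T(u)\le\bal(e)+T(v)$, and $e$ is flat unless $T(u)=0$.
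\end{lemma}

\begin{proof}
(a) We claim that the greedy hollow edge from a left vertex is flat and ends at a left vertex. If a hollow $F(v)\to v$ has $v$ right, then $F(v)>F(v-1)\ge p(F(v))$, so $F(v)$ is right. A left leaf $v$ is not periodic, so $v<p(v)$. The inequality $u<p(u)$ passes from a maximal $u$ to $F(u)$, and hence it holds for $u=N(v)-1$. This proves the claim. Thus a greedy hollow walk stays flat after an edge that is not flat, and no such edge lies on a greedy hollow cycle. The walk from $p_0$ closes a cycle of left vertices, whose winding is negative by Lemma~\ref{lem:sides}.

(b) For noses this is Lemma~\ref{lem:escape}. If $e$ is a hollow, then $\nu(u)<k$, so $N(u)-1$ is not maximal and lies in the block of $N(u)$. The largest $v'$ with $F(v')=u$ has $\nu(v')=\nu(u)+1$ and $N(v')=N(u)$. The noses of $u$ and $v'$ are flat, and so are the steps from $v$ to $v'$. Hence $T(v)\ge T(v')=T(u)+1$.
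\end{proof}

The next lemma uses a drawing in the manner of Mitas~\cite{Mitas}. Since the model is already available, it supplies the coordinates.

\begin{lemma}\label{lem:cross}
If $\M$ is equivalent to a $k$-multiplicative model, then any two cycles of $\Syn$ with windings of opposite signs share a vertex modulo $n$.
\end{lemma}

\begin{proof}
Take the solution~\eqref{eq:model}, in which every edge has positive slack. Draw each $(v,t)\in\Z^2$ at abscissa $x(v)-t\ell$ and height $t$. For every $t$, draw each edge $e$ of $\Syn$ from $u$ to $v$ as the segment from $(u,t)$ to $(v,t+\bal(e))$. The segment advances to the right by the slack of $e$. For distinct points $(u,t+j)$ and $(v,t)$ with $0\le j\le k$, the constraints say:
\begin{equation}\label{eq:order}
 \text{$(u,t+j)$ is strictly left of $(v,t)$ if $u\le F^j(v)$, and strictly right of it otherwise.}
\end{equation}

The \emph{band} of a nose from $(v,t)$ is the range of heights $[t,t+k]$, and that of a hollow from $(F(v),t)$ is $[t-k,t]$. We claim that the only drawn points in the band and in the horizontal range of a segment are its two ends. By~\eqref{eq:order}, it suffices to see that no point of the band is strictly between the ends horizontally. For the nose, if $(u,t+j)$ is right of the tail, then a $j$-repel and some steps lead from $v$ to $u$. By Lemma~\ref{lem:nose}, this walk has at least the slack of the nose, so $(u,t+j)$ is not left of the head. For the hollow, suppose $(u,t-j)$ is right of the tail. If $j=0$, then $u>F(v)$. If $j\ge1$, then $F(v)\le F^j(u)$, and so $v\le F^{j-1}(u)$. In both cases~\eqref{eq:order} shows that the point is not left of the head $(v,t-1)$.

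Suppose that two segments meet and have no common end. At each extreme of their common horizontal range, one of them has an end, which by the claim lies outside the band of the other. One segment is higher at the first extreme and the other is higher at the second. If these two ends belong to the same segment, then their heights differ by more than $k$, which is impossible. Otherwise, each end is above the band of the other segment, or each is below it. Then each end is higher than the other, or each is lower, which is absurd.

Finally, repeat a cycle with balance $b$ and winding $w$ in both directions. Its drawing is the graph of a continuous function on $\mathbb{R}$, invariant under translation by $(wc-b\ell,\,b)$, where $wc-b\ell>0$. For windings of opposite signs, neither of the two vectors is a positive multiple of the other. So the two graphs have different mean slopes, and they meet. By the previous paragraph, they have a common drawn vertex.
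\end{proof}

The following theorem collects Theorems 8 and~9 of~\cite{ST} and the ratio criterion in its Theorem~10.

\begin{theorem}\label{thm:crossing}
The following statements are equivalent for a PCA model $\M$ whose arcs cover the circle and $0<k<\omega$.
\begin{enumerate}
 \item $\M$ is equivalent to a $k$-multiplicative model.
 \item $b/w<b'/w'$ for any two cycles of $\Syn$ with balances $b,b'$ and windings $w>0>w'$.
 \item Any two cycles of $\Syn$ with windings of opposite signs share a vertex.
 \item Some greedy nose cycle with positive winding shares a vertex with some greedy hollow cycle with negative winding.
 \item $\Syn$ has a twisting bound.
 \item $\Syn$ has a cycle twisting bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 5 implies 6, because each row has fewer than $n$ vertices, so $\gamma$ turns of a cycle with positive winding have jump at least $\gamma$.

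\emph{Suppose that 1 holds.} The solution~\eqref{eq:model} gives $b/w<c/\ell<b'/w'$, which is 2, and Lemma~\ref{lem:cross} is 3. As $T$ is finite, every greedy nose cycle has nonnegative balance by Lemma~\ref{lem:greedy}(b), and so it has positive winding by Corollary~\ref{cor:winding}. Thus 4 follows from 3 and Lemma~\ref{lem:greedy}(a).

For 5, note that the jump of a forward edge equals its balance. Indeed, a hollow into a vertex $v$ of row $i$ has $R_{i+1}\le F(v-1)<F(v)\le R_{i+2}$. A nose from $v$ with $R_i<v<R_{i+1}$ has $R_{i+j}\le F^j(v)<R_{i+j+1}$ for $j\le\nu(v)$, by induction on $j$. Since $\varphi(R_i)=\varphi(-1)+ir$, every forward walk has $(\varphi,r)$-slack at most $r$. It therefore consists of at most $r$ edges that are not flat and at most $r+1$ flat walks. As $T\le k(n-1)$, its jump is less than $(r+1)kn$.

\emph{Suppose that 1 fails.} By Theorem~\ref{thm:main} and Lemma~\ref{lem:sides}, there is a flat nose cycle with positive balance, and any vertex $z$ on it is right and has $T(z)=\infty$. By Lemma~\ref{lem:greedy}(b), the greedy nose walk from a vertex with infinite escape time is flat. The one from $z$ thus closes a flat cycle $\W_N$ of right vertices, with positive winding. Lemma~\ref{lem:greedy}(a) gives a flat greedy hollow cycle $\W_H$ of left vertices, with negative winding. These cycles are disjoint and both have ratio $m/r$, so 2 and 3 fail. For $i\ge n$ the vertex $R_i$ is periodic, so it is neither right nor a leaf. Hence any number of turns of $\W_N$ or $\W_H$ is forward when translated far enough to the right. So 6 and 5 fail.

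To refute 4, it suffices by Lemmas \ref{lem:sides}~and~\ref{lem:greedy}(a) to show that every greedy nose cycle is flat. Suppose that one is not, and let $g=\gcd(m,r)$. Its slack $wm-br$ is at least $g$. Modulo $g$, flat edges preserve $\varphi$ and the other edges increase it by $1$. So some edge of the cycle that is not flat ends at a vertex $u$ with $\varphi(u)\equiv\varphi(z)\pmod g$, and $u$ is left. Choose $i\ge0$ with $\varphi(u)-ir\equiv\varphi(z)\pmod m$. Steps from $u$ to $p(u)$, then $i$ attracts, and then further steps form a flat walk to a translate of $z$. Thus $T(u)=\infty$, and the cycle is flat after all.
\end{proof}

\section{Concluding remarks}

The model of Section~\ref{sec:algorithm} is assembled on three scales: the block, the escape time, and a topological position. The shorter proof does not cost longer arcs. From $F^k(p_0)<p_0+n$ we get $kr<m\le n$, so $Kr+1\le n^2$ and the output arcs have length at most $2n^3+1$. The construction in~\cite{ST} uses $\ell=(4n)^3$.

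We made no attempt to minimize the arcs or the circle. Neither did we treat the variant in which $c$ and $\ell$ are prescribed, which is solved in quadratic time in~\cite{ST}. It would be interesting to know whether escape times lead to a faster algorithm for that variant.

\begin{thebibliography}{99}

\bibitem{AAM} M.~Adamaszek, H.~Adams, and F.~Motta. Random cyclic dynamical systems. \emph{Adv. in Appl. Math.}, 83:1--23, 2017. arXiv:1511.07832.

\bibitem{KN} H.~Kaplan and Y.~Nussbaum. Certifying algorithms for recognizing proper circular-arc graphs and unit circular-arc graphs. \emph{Discrete Appl. Math.}, 157:3216--3230, 2009.

\bibitem{LS} M.~C. Lin and J.~L. Szwarcfiter. Unit circular-arc graph representations and feasible circulations. \emph{SIAM J. Discrete Math.}, 22:409--423, 2008.

\bibitem{Mitas} J.~Mitas. Minimal representation of semiorders with intervals of same length. In \emph{Orders, Algorithms, and Applications}, Lecture Notes in Comput. Sci. 831, pages 162--175. Springer, 1994.

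\bibitem{Pirlot} M.~Pirlot. Minimal representation of a semiorder. \emph{Theory and Decision}, 28:109--141, 1990.

\bibitem{S1} F.~J. Soulignac. Bounded, minimal, and short representations of unit interval and unit circular-arc graphs. Chapter I: theory. \emph{J. Graph Algorithms Appl.}, 21(4):455--489, 2017.

\bibitem{S2} F.~J. Soulignac. Bounded, minimal, and short representations of unit interval and unit circular-arc graphs. Chapter II: algorithms. \emph{J. Graph Algorithms Appl.}, 21(4):491--525, 2017.

\bibitem{STmin} F.~J. Soulignac and P.~Terlisky. Minimal and minimum unit circular-arc models. Preprint, arXiv:1609.01266.

\bibitem{ST} F.~J. Soulignac and P.~Terlisky. Loop unrolling of UCA models: distance labeling. \emph{Discrete Math. Theor. Comput. Sci.}, 28:3, \#19, 2026. arXiv:2202.10527.

\bibitem{Tucker} A.~Tucker. Structure theorems for some circular-arc graphs. \emph{Discrete Math.}, 7:167--195, 1974.

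\end{thebibliography}

\end{document}
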